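# The crystalline cohomology ring of the classifying stack of a finite group scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondal proved that $H^2_{\rm crys}(BG)$ is the Dieudonné module of a finite commutative $p$-group scheme $G$. We reconstruct from this module the whole $E_\infty$-algebra $R\Gamma_{\rm crys}(K(G,m))$ with its Frobenius, for all $m\ge1$ and all primes $p$. We split it into derived divided powers and determine exactly when the splitting can be natural or multiplicative. For an arbitrary finite group scheme we prove that $H^*_{\rm crys}(BG)$ is finitely generated. We also compute $H^2$ for all groups of height one.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $\sigma$ be its Frobenius. For a finite commutative $k$-group scheme $G$ of $p$-power order, let $D(G)=\sigma^*M(G)$ be the Frobenius twist of its contravariant Dieudonné module. Write $K(G,m)=B^mG$.

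### Previous results

Mondal [M1] proved that $H^2_{\rm crys}(BG)\cong D(G)$, and computed the whole cohomology ring for $p$-divisible groups and abelian varieties. The groups $\mu_p$ and $\alpha_p$ are treated in [ABM]. The papers [M2] and [MM] develop the low-degree theory into a classification of finite flat commutative group schemes by $F$-gauges.

The strongest result I know in higher degrees was announced by Kubrak, Li and Mondal [KLM]; I know of no written account. Over general bases and for many cohomology theories, they construct a filtration on the cohomology of $K(G,m)$ whose associated graded is a derived divided power algebra. When $2$ is invertible it typically splits, giving a formula for the underlying $E_{m-1}$-algebra.

For constant groups, an additive splitting goes back to Dold and Puppe (see [BMT], and [Zak] for recent work), and there are cochain models by binomial rings [To, KSZ].

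For non-commutative finite $G$, the ring $H^*(BG,\mathcal O)$ is finitely generated [FS]. I know of no de Rham or crystalline analogue.

### Results

A *Frobenius lattice* is a finite projective $W$-module $P$ with an arbitrary $\sigma$-linear endomorphism $F$. Extend $F$ to a ring endomorphism $\varphi$ of $\operatorname{Sym}(P)[1/p]$. Define
$$U(P)\subset \operatorname{Sym}(P)[1/p]$$
to be the smallest $W$-subalgebra that contains $P$ and is stable under $\delta(f)=(\varphi(f)-f^p)/p$. For $P=W$, the choice $F=\sigma$ gives the $W$-span of the binomial polynomials, and $F=0$ gives the divided power algebra $\Gamma(P)$.

In Theorems A and B, $G$ is finite commutative of $p$-power order and $m\geq 1$. Choose any resolution
$$0\to P'\to P\to D(G)\to 0$$
by Frobenius lattices, for instance by lifting $F$ to a free cover. Let $P^\bullet$ be the cosimplicial Frobenius lattice whose normalization is $P'\to P$ in degrees $m,m+1$.

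**Theorem A.** *For every $p$ and $m$ there is an equivalence of $E_\infty$-$W$-algebras with Frobenius*
$$R\Gamma_{\rm crys}(K(G,m))\simeq \operatorname{Tot}U(P^\bullet).$$
*The inclusion $P^\bullet\subset U(P^\bullet)$ induces $D(G)\cong H^{m+1}_{\rm crys}(K(G,m))$.*

Mondal's theorem is the degree $2$ part of the case $m=1$. By Theorem A, this algebra with Frobenius determines, and is determined by, the pair $(D(G),F)$. For example, $\mu_p$ and $\alpha_p$ give equivalent algebras for every $m$.

**Theorem B.**

1. *For every $p$ and $m$, there is an isomorphism in the derived category*
$$R\Gamma_{\rm crys}(K(G,m))\simeq\bigoplus_{n\ge0}\operatorname{Tot}\Gamma^n(P^\bullet).$$
2. *If $(p,m)\neq(2,1)$, there is a canonical such isomorphism. It is natural in $G$ and compatible with products and Frobenius.*
3. *If $(p,m)=(2,1)$, then even on cohomology there is no natural isomorphism, and for some $G$ there is no isomorphism of graded rings.*

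For $m=1$ the right side is the Koszul dg algebra $\Lambda(P')\otimes\operatorname{Sym}(P)$, with $P'$ in degree $1$ and $P$ in degree $2$. Thus, for every $p$,
$$H^i_{\rm crys}(BG)\cong\bigoplus_n L_{2n-i}\operatorname{Sym}^n_W D(G).$$

Theorem A and parts (1) and (2) of Theorem B are also proved for prismatic cohomology, in the setting of §3.

**Theorem C.** *Let $G$ be any finite group scheme over $k$, and let $G'$ be its largest commutative quotient of $p$-power order.*

1. *The $k$-algebra $H^*_{\rm dR}(BG)$ and the $W$-algebra $H^*_{\rm crys}(BG)$ are finitely generated. The order $|G|$ kills $H^i_{\rm crys}(BG)$ for all $i>0$.*
2. *The natural map $D(G')\to H^2_{\rm crys}(BG)$ is injective.*
3. *If $G$ has height one and Lie algebra $\mathfrak g$, then naturally*
$$H^2_{\rm crys}(BG)\cong\sigma^*(\mathfrak g/[\mathfrak g,\mathfrak g])^\vee .$$
*In this case the map in (2) is bijective if and only if $[\mathfrak g,\mathfrak g]$ is stable under $x\mapsto x^{[p]}$. Its cokernel can have any finite length.*

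**What is new.** Theorem A goes beyond the announcement [KLM] by giving the full $E_\infty$-structure with Frobenius, at every prime. Theorem B settles the prime $2$. Its case of odd $p$ overlaps with [KLM], and I claim no priority for that case or for constant groups. Theorem C removes commutativity, which [M1], [M2], [MM] and [KLM] all assume.

## 2. Algebraic preliminaries

We use the Dold–Kan and Eilenberg–Zilber theorems freely. We also use that a functor applied degreewise preserves (co)simplicial homotopies.

### Koszul complexes

We need two standard facts [Ill, I.4.3].

**(K)** Let $0\to V'\to V\to V''\to0$ be an exact sequence of finite projective modules. The inclusions into Koszul complexes
$$\Gamma(V')\to\Gamma(V)\otimes\Lambda(V''),\qquad \Lambda(V')\to\Lambda(V)\otimes\operatorname{Sym}(V'')$$
are natural quasi-isomorphisms of dg algebras. Here $\Gamma,\Lambda,\operatorname{Sym}$ are generated in degrees $0,1,2$ respectively.

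**(C)** Let $N_\bullet$ be a simplicial projective module that is $m$-connective, meaning $\pi_i=0$ for $i<m$. For $n\ge1$, the module $\operatorname{Sym}^nN_\bullet$ is $n$-connective if $m=1$, and $(m+2n-2)$-connective if $m\ge2$. This follows from décalage.

**Lemma 2.1.** *Let $P^\bullet$ have as normalization a complex $f:P'\to P$ of finite projective modules in degrees $1,2$. Then $\operatorname{Tot}\Gamma(P^\bullet)$ is naturally quasi-isomorphic to $\Lambda(P')\otimes\operatorname{Sym}(P)$, as a dg algebra graded by weight.*

*Proof.* Let $Q^\bullet$ have the same normalization, placed in degrees $0,1$. The cone of the identity gives an exact sequence $0\to P^\bullet\to V^\bullet\to Q^\bullet\to0$ with $V^\bullet$ contractible. Both maps
$$\Gamma(P^\bullet)\to\Gamma(V^\bullet)\otimes\Lambda(Q^\bullet)\leftarrow\Lambda(Q^\bullet)$$
are quasi-isomorphisms after totalization, the first by (K) and the second by contractibility.

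Let $\widetilde Q^\bullet$ have normalization $(f,-1):P'\oplus P\to P$ in degrees $0,1$. There is an exact sequence $0\to Q^\bullet\to\widetilde Q^\bullet\to P\to0$, and $(1,f):P'\to\widetilde Q^\bullet$ is a homotopy equivalence. In the same way we get quasi-isomorphisms
$$\Lambda(Q^\bullet)\to\Lambda(\widetilde Q^\bullet)\otimes\operatorname{Sym}(P)\leftarrow\Lambda(P')\otimes\operatorname{Sym}(P).\qquad\blacksquare$$

### The ring $U(P)$

Let $A$ be a $p$-torsion-free $\delta$-ring over $\mathbb Z_{(p)}$, with Frobenius $\sigma$. Define Frobenius lattices and $U(P)$ over $A$ as in §1. Let $U_n(P)\subset U(P)$ consist of the elements of polynomial degree at most $n$.

**Lemma 2.2.**

1. *For a $\delta$-$A$-algebra $R$, maps of $\delta$-$A$-algebras $U(P)\to R$ correspond bijectively to $A$-linear maps $P\to R$ intertwining $F$ and $\varphi$.*
2. *Taking leading forms identifies $\operatorname{gr}U(P)$ with $\Gamma(P)\subset\operatorname{Sym}(P)[1/p]$.*

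*Proof.* Let $\widetilde U(P)$ be the $\delta$-algebra with the universal property in (1). There is a natural map $j:\widetilde U(P)\to\operatorname{Sym}(P)[1/p]$ with image $U(P)$. We must prove that $j$ is injective and that (2) holds. Both assertions pass to retracts. After adding a complement on which $F=0$, we may assume that $P$ is free, with basis $x_1,\dots,x_h$.

The free $\delta$-algebra on the $x_i$ is the polynomial ring on $x_{i,r}=\delta^r(x_i)$, for $r\ge0$. Give $x_{i,r}$ weight $p^r$. Then $\delta$ multiplies weights by at most $p$. Since $\varphi$ commutes with $\delta$, in $\widetilde U(P)$ we have
$$x_{i,r}^p=-p\,x_{i,r+1}+\delta^r(Fx_i),$$
and the last term has weight at most $p^r$. By induction on the weight, and then on the number of factors, $\widetilde U(P)$ is spanned by the monomials
$$\prod_{i,r}x_{i,r}^{e_{i,r}},\qquad 0\le e_{i,r}<p.\tag{2.1}$$

On $\operatorname{Sym}(P)[1/p]$ the map $\varphi$ does not raise degrees. Hence $j(x_{i,r})$ has leading form $c_rx_i^{p^r}$, where $c_0=1$ and $c_{r+1}=-c_r^p/p$. Thus $v_p(c_r)=-v_p((p^r)!)$.

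Put $n_i=\sum_r e_{i,r}p^r$. By Legendre's formula, the image of (2.1) has leading form a unit times $\prod_i x_i^{n_i}/n_i!$. These forms run exactly once through a basis of $\Gamma(P)$. Both assertions follow. ∎

The lemma has three consequences.

- Each $U_n(P)$ is finite projective, and $U_1(P)=A\oplus P$.
- We have $U(P\oplus Q)=U(P)\otimes U(Q)$ and $U(\sigma^*P)=\sigma^*U(P)$. These identities follow from (1), and they respect filtrations by (2).
- A quasi-isomorphism of bounded complexes of Frobenius lattices in nonnegative degrees induces a quasi-isomorphism on $\operatorname{Tot}U$. Indeed, it is a homotopy equivalence of the underlying complexes, so it induces a quasi-isomorphism on each graded piece $\operatorname{Tot}\Gamma^n$.

## 3. Proof of Theorem A

Let $(A,I)$ be a bounded prism with $A$ $p$-torsion-free. Schemes over $\bar A=A/I$ are implicitly $p$-completed. Write $R\Gamma_\Delta$ for derived prismatic cohomology relative to $A$. We use the following known facts.

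- **(P1)** On quasisyntomic $\bar A$-schemes, $R\Gamma_\Delta$ satisfies quasisyntomic descent. It therefore extends to higher stacks and takes colimits to limits. After $(p,I)$-completion it satisfies the Künneth formula and commutes with filtered colimits of rings [BS, §7.2], [AL, §3.5].
- **(P2)** If $S$ is $p$-completely flat over $\bar A$ and $L_{S/\bar A}[-1]$ is $p$-completely flat, then $R\Gamma_\Delta(S)$ is discrete and is naturally a $\delta$-$A$-algebra [BS, §7.2].
- **(P3)** For an abelian scheme $X$, the module $P_X=H^1_\Delta(X)$ is finite projective and $H^*_\Delta(X)=\Lambda(P_X)$ [AL, §4.5]. By Künneth, $X\mapsto P_X$ is an additive functor to Frobenius lattices.
- **(P4)** For $(A,I)=(W,(p))$, one has $\sigma^*R\Gamma_\Delta=R\Gamma_{\rm crys}$ on local complete intersections, compatibly with products and Frobenius [BL, §4.6]. By descent the same holds for $K(G,m)$.

Let $G$ be a finite locally free commutative $\bar A$-group scheme of $p$-power order. Assume that it has a *presentation*
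$$0\to G\to X\to X'\to0$$
by abelian schemes. By Raynaud's theorem [BBM, 3.1.1] presentations exist Zariski locally, so they always exist when $\bar A$ is local.

Put $P=P_X$ and $P'=P_{X'}$. The map $P'\to P$ becomes bijective after inverting $p$, so it is injective. Let $D_\Delta(G)$ be its cokernel, and form $P^\bullet$ as in §1. We prove that
$$R\Gamma_\Delta(K(G,m))\simeq\operatorname{Tot}U(P^\bullet)\tag{3.1}$$
as $E_\infty$-algebras with Frobenius, naturally in the presentation. The device of passing to Tate modules also appears in [M2] and [Gra].

**Step 1: a natural map of $\delta$-rings.** For any abelian scheme $X$, put $TX=\varprojlim X[p^n]$ and $\widetilde X=\varprojlim_{[p]}X$.

The scheme $TX$ is a limit of finite syntomic schemes, so it is quasisyntomic. Its module of differentials vanishes modulo $p$, because $[p]$ multiplies invariant forms by $p$. A complex of Tor-amplitude $[-1,0]$ with $H^0=0$ is a flat module in degree $-1$. So (P2) applies, and $\mathcal A(X):=R\Gamma_\Delta(TX)$ is an ordinary $\delta$-ring.

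The map $\widetilde X\to X$ is a $TX$-torsor and a quasisyntomic cover, with Čech nerve $\widetilde X\times(TX)^\bullet$. Since $[p]$ acts on $H^n_\Delta(X)$ by $p^n$, (P1) gives
$$R\Gamma_\Delta(\widetilde X\times (TX)^q)=R\Gamma_\Delta((TX)^q).$$
Writing $X^\bullet$ for the simplicial bar construction, we obtain naturally
$$R\Gamma_\Delta(X)\simeq\operatorname{Tot}\mathcal A(X^\bullet).\tag{3.2}$$

The first differential $A\to\mathcal A(X)$ is zero. So (3.2) identifies $P_X$ with the module of $1$-cocycles in $\mathcal A(X)$, compatibly with Frobenius. Lemma 2.2 gives a natural map of $\delta$-algebras
$$\eta_X:U(P_X)\to\mathcal A(X).$$

**Step 2: $\eta$ is a quasi-isomorphism on $X^\bullet$.** The normalization of $P_{X^\bullet}$ is $P_X$ in degree $1$. By Lemmas 2.1 and 2.2, the cohomology of $\operatorname{gr}_nU(P_{X^\bullet})$ is $\Lambda^nP_X$, in degree $n$ only. Hence the maps
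$$H^n(U)\leftarrow H^n(U_n)\to H^n(\operatorname{gr}_nU)$$
are bijective, and the cohomology ring of $U(P_{X^\bullet})$ is $\Lambda(P_X)$. By (3.2) and (P3), so is that of $\mathcal A(X^\bullet)$. The ring map $\eta$ is the identity on $H^1$, so it is a quasi-isomorphism.

**Step 3: passage to $G$.** Let $Y_\bullet$ be the simplicial abelian scheme with normalization $X\to X'$ in homological degrees $m+1,m$. Then $P_{Y_\bullet}=P^\bullet$.

The isogeny $X\to X'$ identifies $\widetilde X$ with $\widetilde{X'}$. This identifies $TX'$ with the preimage of $G$ under the torsor $\widetilde X\to X$. Thus
$$0\to TX\to TX'\to G\to0$$
is an exact sequence of quasisyntomic sheaves. The realization of $TY_\bullet$ is therefore $K(G,m)$, and
$$R\Gamma_\Delta(K(G,m))=\operatorname{Tot}\mathcal A(Y_\bullet).$$

Let $Z_\bullet$ have normalization $X\to X'$ in degrees $m,m-1$. By Eilenberg–Zilber, $Y_\bullet$ is simplicially homotopy equivalent to the diagonal of the bisimplicial abelian scheme $(i,j)\mapsto(Z_i)^j$. For each fixed $i$, Step 2 says that $\eta$ is a quasi-isomorphism in the $j$-direction. It is therefore a quasi-isomorphism on the diagonal, and hence on $Y_\bullet$. Since $\eta$ is a map of cosimplicial $\delta$-rings, (3.1) follows.

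**Step 4: the lowest degree.** For $n\ge2$, the complex $\operatorname{Tot}\Gamma^n(P^\bullet)$ has no cohomology in degrees $\le m+1$. For $m\ge2$ this is dual to (C). For $m=1$ it follows from Lemma 2.1, because $\Lambda^2P'\to P'\otimes P$ is injective. Hence $P^\bullet\subset U(P^\bullet)$ induces
$$D_\Delta(G)\cong H^{m+1}_\Delta(K(G,m)).$$
In particular, $D_\Delta(G)$ is independent of the presentation and functorial in $G$.

**Step 5: the crystalline case.** Take $A=W$ and twist by $\sigma$. By (P4) we obtain Theorem A for the resolution
$$0\to H^1_{\rm crys}(X')\to H^1_{\rm crys}(X)\to D(G)\to0$$
of crystalline Dieudonné theory [BBM].

Any two surjections of Frobenius lattices $P,Q\to D(G)$ are dominated by $P\times_{D(G)}Q$. This is again a Frobenius lattice, because $W$ is a discrete valuation ring. By the last consequence of Lemma 2.2, Theorem A holds for every resolution. ∎

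## 4. Proof of Theorem B

We keep the setting of §3.

### Coordinates on the dual algebra

For a Frobenius lattice $P$, the diagonal makes $U(P)$ a filtered cocommutative coalgebra. So $C(P)=\operatorname{Hom}_A(U(P),A)$ is a commutative algebra. It is complete for the multiplicative filtration $C_{\ge n}=U_{n-1}^\perp$. By Lemma 2.2,
$$\operatorname{gr}C(P)=\operatorname{Sym}(P^\vee).$$

Let $Q$ be finite projective. A linear map $t:Q^\vee\to C_{\ge1}(P)$ induces compatible algebra maps $\operatorname{Sym}(Q^\vee)/\operatorname{Sym}^{>n}\to U_n(P)^\vee$. Dualizing and taking the union over $n$ gives a linear map
$$\theta_t:U(P)\to\Gamma(Q).$$
This construction is functorial in $(P,Q,t)$. If $t$ is a section of $C_{\ge1}(P)\to P^\vee$, then $\theta_t$ is the identity on graded pieces, so it is an isomorphism.

### Part (1)

Put $N=(P^\bullet)^\vee$ and $C=C(P^\bullet)$. We identify these simplicial modules with their normalizations. The complex $N$ consists of projective modules in homological degrees $m,m+1$.

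By (C), the graded pieces $\operatorname{Sym}^nN$ of $C_{\ge2}$ are $(m+1)$-connective, and their connectivity tends to infinity. By completeness, $C_{\ge2}$ is $(m+1)$-connective. If $m\ge2$, the same argument shows that it is $(m+2)$-connective.

The obstruction to splitting the sequence of complexes
$$0\to C_{\ge2}\to C_{\ge1}\to N\to0$$
is a homotopy class of maps $N\to C_{\ge2}[1]$. It vanishes, because the target is $(m+2)$-connective. A section $s$ gives an isomorphism of cosimplicial modules $\theta_s:U(P^\bullet)\to\Gamma(P^\bullet)$. With (3.1), this proves (1).

### Part (2)

Let $Q^\bullet$ be another cosimplicial Frobenius lattice with normalization in degrees $m,m+1$. We define when a simplicial map $(Q^\bullet)^\vee\to C_{\ge1}$ is *admissible*.

- If $m\ge2$, every map is admissible.
- If $m=1$ and $p$ is odd, let $\tau$ be the involution of $C$ induced by $-1$ on $P^\bullet$. A map is admissible if it lands in the $(-1)$-eigenspace of $\tau$.

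Admissible sections exist: in the second case, replace $s$ by $(s-\tau s)/2$.

*Two admissible maps with the same projection to $N$ are homotopic.* If $m\ge2$, their difference lands in the $(m+2)$-connective complex $C_{\ge2}$. If $m=1$, it lands in the $(-1)$-eigenspace of $C_{\ge2}$. The graded pieces of that eigenspace are the $\operatorname{Sym}^nN$ with $n\ge3$ odd, so it is again $(m+2)$-connective. The source is projective in degrees $\le m+1$, so the difference is null-homotopic.

Now let $u:P^\bullet\to Q^\bullet$ be a map of Frobenius lattices, and let $s,s'$ be admissible sections for $P^\bullet,Q^\bullet$. The maps $C(u)s'$ and $su^\vee$ are admissible, and both project to $u^\vee$. Applying $\theta$ to a simplicial homotopy between them gives a cosimplicial homotopy
$$\theta_{s'}\circ U(u)\simeq\Gamma(u)\circ\theta_s.\tag{4.1}$$
We apply (4.1) four times.

- **Independence of $s$.** Take $u=\mathrm{id}$.
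- **Products.** Take for $u$ the sum map $P^\bullet\oplus P^\bullet\to P^\bullet$, which induces the multiplications of $U$ and $\Gamma$. The section $(a,b)\mapsto s(a)\otimes1+1\otimes s(b)$ is admissible and yields $\theta_s\otimes\theta_s$.
- **Frobenius.** Take for $u$ the linearization $\sigma^*P^\bullet\to P^\bullet$ of $F$. Then $U(u)$ is the linearization of $\varphi$, because both are $\delta$-maps and they agree on $\sigma^*P^\bullet$. The section $\sigma^*s$ is admissible and yields $\sigma^*\theta_s$.
- **Naturality.** Formula (4.1) gives naturality for maps of presentations. Given $g:G_1\to G_2$ and embeddings $G_i\subset X_i$, embed $G_1$ in $X_1\times X_2$ by the graph of $g$. The two projections are maps of presentations covering $\mathrm{id}_{G_1}$ and $g$. This proves naturality in $G$, and for $g=\mathrm{id}$ it proves independence of the presentation.

### Part (3)

Let $p=2$, $m=1$ and $G=(\mathbb Z/2)^r$. Then $H^*_{\rm crys}(BG)=H^*(G,W)$. In positive degrees this is killed by $2$, so it embeds in $H^*(G,k)=k[x_1,\dots,x_r]$.

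For $r=2$, the group $H^3(G,W)$ is nonzero, and its nonzero elements have nonzero squares. In $\Lambda(P')\otimes\operatorname{Sym}(P)$, every element of odd degree has square zero. So the two graded rings are not isomorphic.

Next take $P'\to P$ to be multiplication by $2$ on $W^r$. In positive weights, the Koszul differential is twice an exact differential. Hence the weight $3$ summand of its $H^4$ is isomorphic to $\Lambda^3(k^r)$. This is nonzero for $r=3$ and zero for $r=2$.

A natural isomorphism would therefore give a nonzero quartic in $k[x_1,x_2,x_3]$ that restricts to zero on all seven subgroups of order $4$. Such a quartic would be divisible by seven non-proportional linear forms, which is impossible. ∎

## 5. Proof of Theorem C(1)

Now let $G$ be any finite $k$-group scheme. Embed it in $L=\mathrm{GL}_n$, with Lie algebra $\mathfrak l$. The quotient $Y=L/G=\operatorname{Spec}B$ is smooth and affine, and $BG=[L\backslash Y]$.

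Write $\mathrm{Fr}$ for absolute Frobenius. We suppress twists of $k$-structures by $\sigma$, since they do not affect finite generation. We use four known results.

- **(N1)** For smooth $S/k$ there is an $\mathcal O_S$-linear equivalence $\mathrm{Fr}^*\mathrm{Fr}_*\Omega^*_S\simeq\bigoplus_j\mathrm{Fr}^*\Omega^j_S[-j]$. It is functorial in $S$ in the derived $\infty$-category, so it applies to Čech nerves of smooth stacks. See [Pet, Theorem 1.2 and §5], where the decomposition is also credited to Bhatt and Vologodsky.
- **(N2)** The stack $BL$ is Frobenius split [Pet, Proposition 1.3]. By the projection formula, $H^*(L,V)\to H^*(L,\mathrm{Fr}^*V)$ is then injective for every representation $V$.
- **(N3)** If $L$ acts on a finitely generated commutative $k$-algebra $B'$, then $H^*(L,B')$ is a finitely generated algebra. For a finitely generated equivariant $B'$-module $V$, the module $H^*(L,V)$ is finite over it [TvdK].
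- **(N4)** A finite surjective map $f$ of smooth connected $k$-varieties has a trace $f_*$ on de Rham–Witt complexes, hence on crystalline cohomology, with $f_*f^*=\deg f$ [Gro, Ch. II], [CR, §2].

### De Rham cohomology

Put $S_q=L\backslash L^{q+1}$ and $R_q=L\backslash(L^{q+1}\times Y)$. These smooth affine schemes form the Čech nerves of $\operatorname{Spec}k\to BL$ and $Y\to BG$. So $\operatorname{Tot}\Omega^*(R_\bullet)$ computes $R\Gamma_{\rm dR}(BG)=R\Gamma_{\rm crys}(BG)\otimes^{\mathbf L}_Wk$.

Consider the cosimplicial dg algebra
$$\mathcal K=\mathcal O(R_\bullet)\otimes_{\mathcal O(S_\bullet)}\mathrm{Fr}_*\Omega^*(S_\bullet)$$
and the maps
$$\mathrm{Fr}^*\mathcal K\longleftarrow\mathcal K\longrightarrow\Omega^*(R_\bullet).$$
On the left, $\mathrm{Fr}^*$ is base change along the Frobenius of $S_\bullet$. The right map is $b\otimes\omega\mapsto b^p\omega$.

Taking first de Rham and then cosimplicial cohomology gives three multiplicative first-quadrant spectral sequences. We claim that their $E_2$-pages, with the induced maps, are
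$$H^*\big(L,\mathrm{Fr}^*(B\otimes\operatorname{Sym}\mathfrak l^\vee)\big)\longleftarrow
\mathcal R:=H^*(L,B\otimes\operatorname{Sym}\mathfrak l^\vee)\longrightarrow
\mathbb H^*(L,\Lambda\Omega^1_B\otimes\operatorname{Sym}\mathfrak l^\vee).\tag{5.1}$$
The last term has the Koszul differential of the action map $\Omega_B^1\to B\otimes\mathfrak l^\vee$. This is a form of Totaro's computation [Tot].

To prove the claim, note that $R_q\to S_q$ is flat. By the Cartier isomorphism, the de Rham cohomology algebras of $\mathcal K$ and $\Omega^*(R_\bullet)$ are the exterior algebras on $\mathcal O(R_\bullet)\otimes\Omega^1(S_\bullet)$ and $\Omega^1(R_\bullet)$.

Trivialize $\Omega^1_L$ by right-invariant forms. The pullback of $\Omega^1(R_q)$ to $L^{q+1}\times Y$ is then $\mathcal O(L^{q+1})$ tensored with the kernel of the equivariant surjection
$$(B\otimes\mathfrak l^\vee\otimes k^{q+1})\oplus\Omega^1_B\longrightarrow B\otimes\mathfrak l^\vee,$$
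given by summation and the action map. The pullback of $\Omega^1(S_q)$ has the same description with $\Omega^1_B$ omitted.

The cosimplicial vector space $k^{\bullet+1}$ is contractible. So (K) identifies the exterior algebras on these kernels, equivariantly and multiplicatively, with $\Lambda\Omega^1_B\otimes\operatorname{Sym}\mathfrak l^\vee$ and $B\otimes\operatorname{Sym}\mathfrak l^\vee$ up to quasi-isomorphism. These quasi-isomorphisms survive the exact functor $\mathrm{Fr}^*$. Finally, $(\mathcal O(L^{\bullet+1})\otimes V)^L$ computes $H^*(L,V)$. Eilenberg–Zilber now gives (5.1).

The spectral sequence of $\mathrm{Fr}^*\mathcal K$ degenerates at $E_2$, by (N1) tensored with $\mathrm{Fr}^*\mathcal O(R_\bullet)$. The left map in (5.1) is injective by (N2). Hence the spectral sequence of $\mathcal K$ also degenerates. It follows that the image of $\mathcal R$ in the spectral sequence of $BG$ consists of permanent cycles.

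The complex $\Lambda\Omega^1_B\otimes\operatorname{Sym}\mathfrak l^\vee$ is a bounded complex of finite equivariant modules over $B\otimes\operatorname{Sym}\mathfrak l^\vee$. By (N3), the $E_2$-page for $BG$ is a finite module over the finitely generated algebra $\mathcal R$. So is its subquotient $E_\infty$. Thus $\operatorname{gr}H^*_{\rm dR}(BG)$ is a finitely generated algebra. The filtration is finite in each degree, so $H^*_{\rm dR}(BG)$ is finitely generated.

### The torsion bound

Fix $i>0$ and $c>i$. Let $V$ be the space of $n\times(n+c-1)$ matrices, and let $V^\circ$ be the open set of matrices of rank $n$. Its complement has codimension $c$, and $G$ acts freely on $V^\circ$. The map $f:V^\circ\to X=V^\circ/G$ is finite and faithfully flat of degree $|G|$, so $X$ is a smooth variety.

Both maps
$$H^i_{\rm crys}(BG)\to H^i_{\rm crys}([V/G])\to H^i_{\rm crys}(X)$$
are injective. The first is split by the zero section.

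For the second, consider the fibre of $R\Gamma_{\rm crys}([V/G])\to R\Gamma_{\rm crys}(X)$. Modulo $p$, compute it on the Čech nerve of a smooth atlas. It is built from local cohomology of the vector bundles $\Omega^j$ on smooth schemes, with supports of codimension at least $c$. So it lies in degrees $\ge c$ modulo $p$. Being derived $p$-complete, the fibre itself lies in degrees $\ge c$.

A class $\alpha\in H^i_{\rm crys}(BG)$ vanishes on $V^\circ$, because $V^\circ\to BG$ factors through $\operatorname{Spec}k$. By (N4), $|G|\alpha$ vanishes on $X$. Hence $|G|\alpha=0$.

### Crystalline cohomology

We finish with a standard Bockstein argument. Choose $e$ such that $p^e$ kills $H^{>0}_{\rm crys}(BG)$.

The obstruction to lifting a class from $W/p^r$ to $W/p^{r+1}$ is a derivation with values in $H^*_{\rm dR}$. It therefore kills $p$-th powers of even classes. By induction, for $x\in H^*_{\rm dR}$ of even degree, $x^{p^e}$ lifts modulo $p^{e+1}$. Its integral Bockstein is then divisible by $p^e$, hence zero. So $x^{p^e}$ lies in the subring $H^*_{\rm crys}/p\subset H^*_{\rm dR}$.

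Let $z_1,\dots,z_s$ be homogeneous generators of $H^*_{\rm dR}$. Then $H^*_{\rm dR}$ is finite over the noetherian subalgebra generated by the $z_j^{2p^e}$. This subalgebra lies in $H^*_{\rm crys}/p$, which is therefore finitely generated. Lifts of its generators generate $H^*_{\rm crys}$, because $H^0_{\rm crys}=W$ and $p^e$ kills the rest. ∎

## 6. Proof of Theorem C(2) and C(3)

Let $\mu:G\times G\to G$ be the multiplication. The descent spectral sequence for $\operatorname{Spec}k\to BG$ gives $H^0_{\rm crys}(BG/W_r)=W_r$ and
$$H^1_{\rm crys}(BG/W_r)=\operatorname{Prim}_r(G):=\{f\in H^0_{\rm crys}(G/W_r):\mu^*f=p_1^*f+p_2^*f\}.$$
The first equality shows that $H^1_{\rm crys}(BG)$ is torsion-free, so it vanishes by C(1). As in [M1], the coefficient sequence now gives
$$H^2_{\rm crys}(BG)[p^r]=\operatorname{Prim}_r(G).\tag{6.1}$$

The map $G\to G'$ is a syntomic cover, and $H^0_{\rm crys}(-/W_r)$ is a syntomic sheaf [FM]. So $\operatorname{Prim}_r(G')\to\operatorname{Prim}_r(G)$ is injective. Taking $r$ large proves C(2).

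Now let $G$ have height one. Write $\mathcal O(G)=k[x_1,\dots,x_d]/(x_i^p)$, with the $x_i$ vanishing at the identity. The divided power envelope of $G$ in $\mathbb A^d_{W_r}$ is
$$W_r[x]\otimes_{W_r[y]}W_r\langle y\rangle,\qquad y_i=x_i^p.$$
It is free on the elements $x^a\gamma_b(y)$ with $0\le a_i<p$. The module $H^0_{\rm crys}(G/W_r)$ is the kernel of the de Rham differential on it. For $r=1$ this kernel is $k\langle y\rangle$.

Lift the group law to polynomials over $k$:
$$\mu_l(x',x'')=x'_l+x''_l+\sum_{i,j}c_{ij}^lx'_ix''_j+(\text{terms of degree}\ge3).$$
The bracket of $\mathfrak g$ has structure constants $c^l_{ij}-c^l_{ji}$. The map $\mu^*:k\langle y\rangle\to k\langle y',y''\rangle$ is the divided power homomorphism with $y_l\mapsto\mu_l(x',x'')^p$. So it extends the group law of the Frobenius twist $G^{(p)}=\operatorname{Spec}k[y]/(y_i^p)$.

**Claim.** *Taking the linear term in $y$ gives a natural isomorphism $\operatorname{Prim}_1(G)\cong\sigma^*(\mathfrak g/[\mathfrak g,\mathfrak g])^\vee$.*

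*Injectivity.* The lowest homogeneous part of a nonzero primitive $f$ is primitive for the additive coproduct on $k\langle y\rangle$. It must have degree one, because the graded dual algebra is a polynomial ring generated in degree one.

*The linear term kills brackets.* Let $\lambda=\sum\lambda_ly_l$ be the linear term of $f$. Take the part of bidegree $(1,1)$ in $\mu^*f=p_1^*f+p_2^*f$. It says that the matrix $\big(\sum_l\lambda_l(c^l_{ij})^p\big)_{i,j}$ is minus the polarization of the quadratic part of $f$. So this matrix is symmetric, which means that $\lambda$ kills brackets.

*Surjectivity.* Suppose that $\lambda$ kills brackets. Let $\omega$ be the left-invariant $1$-form on $G^{(p)}$ with value $\lambda$ at the identity. It is closed by the Maurer–Cartan equation. For a group of height one, invariants under the group and under its Lie algebra coincide. So $\lambda$ is invariant under the coadjoint action, and $\mu^*\omega=p_1^*\omega+p_2^*\omega$.

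View $\omega$ in the divided power de Rham complex of $k\langle y\rangle$, in the variables $y$. By the Poincaré lemma, $\omega=df$ for a unique $f$ without constant term. The element $\mu^*f-p_1^*f-p_2^*f$ is closed and has no constant term, so it is zero. Thus $f$ is primitive, with linear term $\lambda$.

*Naturality.* A homomorphism of height one groups lifts to a polynomial map, just as $\mu$ does. It acts on linear terms by the Frobenius twist of its differential. This proves the claim.

It remains to show that $p$ kills $H^2_{\rm crys}(BG)$. Under (6.1), multiplication by $p$ from $H^2[p^2]$ to $H^2[p]$ is the reduction map $\operatorname{Prim}_2\to\operatorname{Prim}_1$.

Let $a\in W_2$ be the coefficient of $y_i=x_i^p$ in an element $f\in\operatorname{Prim}_2$. The differential in the variables $x$ preserves multidegrees, and $d(x_i^p)=px_i^{p-1}dx_i$. So $df=0$ forces $pa=0$, that is, $a\equiv0 \pmod p$. The reduction of $f$ has no linear term, and so it vanishes by the claim. Hence $H^2[p^2]=H^2[p]$. Since $H^2$ is torsion, the formula in C(3) follows.

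Groups of height one are equivalent to finite-dimensional restricted Lie algebras. So $D(G')$ has length $\dim\mathfrak g/\mathfrak n$, where $\mathfrak n$ is the restricted ideal generated by $[\mathfrak g,\mathfrak g]$. The cokernel in C(2) therefore has length $\dim\mathfrak n/[\mathfrak g,\mathfrak g]$. This gives the stated criterion.

Finally, let $\mathfrak g$ have basis $a,b,z_0,\dots,z_N$, with the $z_i$ central and
$$[a,b]=z_0,\qquad z_i^{[p]}=z_{i+1}\ \ (i<N),\qquad a^{[p]}=b^{[p]}=z_N^{[p]}=0.$$
This defines a restricted Lie algebra by Jacobson's criterion, because $(\operatorname{ad}x)^2=0$ for every $x$. Here $D(G')$ has length $2$, while $H^2_{\rm crys}(BG)$ has length $N+2$. ∎
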